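\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{Fluctuations of non-local branching Markov processes\\ beyond the trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

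\begin{document}
\maketitle

\begin{abstract}
When the mean semigroup of a supercritical branching Markov process has a finite spectral expansion, the fluctuations of its linear statistics belong to a small, a critical or a large regime. We determine what happens without such an expansion. Assuming only pointwise Perron--Frobenius convergence, at no specified rate, and a square integrable intrinsic martingale, we give a necessary and sufficient condition for a central limit theorem under an arbitrary normalisation. We also find the exact exponential order of the fluctuations for every integrable test function. Under uniform mixing, moment and non-degeneracy conditions, both answers are expressed through the mean semigroup alone, and we classify the limit laws: each is the limit of an eigenfunction martingale plus a mixed stable variable. The stable term does occur, with any index in $(1,2)$, for binary branching, a uniformly ergodic motion and a bounded test function. The classical trichotomy is therefore false in general.
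\end{abstract}

\section{Introduction}\label{sec:intro}

Kesten and Stigum \cite{KS} discovered that the fluctuations of a supercritical multi-type branching process depend on how its second growth rate $\lambda_2$ compares with half of its first growth rate $\lambda$. They are Gaussian if $2\lambda_2<\lambda$, Gaussian with a polynomial correction if $2\lambda_2=\lambda$, and governed by an almost sure martingale limit if $2\lambda_2>\lambda$. This trichotomy has since been established in continuous time \cite{Athreya,Janson}, for spatial processes with local branching \cite{AM,RSZ1,RSZ2}, and for Crump--Mode--Jagers processes \cite{IKM,KKM}. Dean and Horton \cite{DH} proved it, in functional form, for non-local branching Markov processes. Related results hold for non-local superprocesses \cite{Yang} and for urns with infinitely many colours \cite{JMV}.

These theorems give sufficient conditions. They rest on an asymptotic expansion of the mean, or on a bound showing that its remainder grows at rate at most $\lambda/2$. On a general state space neither need be available. Cloez and Zalduendo \cite{CZ} dispense with the expansion in the small and critical cases, and record the expectation that the remaining case leads to a non-Gaussian limit in the almost sure or $L^2$ sense.

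In this article we ask which test functions obey a central limit theorem, how large the fluctuations are in general, and which limit laws can appear. We assume nothing about the location or the nature of the rest of the spectrum.
\begin{itemize}
\item We characterise the test functions that obey a central limit theorem. The condition is that one random variable, built from a regeneration cycle, lies in the domain of attraction of the normal law, and that the mean is negligible. The same variable gives the normalisation and, whether or not the limit is Gaussian, the exact exponential order of the fluctuations. No spectral gap is required.
\item Under a uniformity assumption, we express both results through the mean semigroup. The order of the fluctuations is then determined by its growth in $L^\alpha$, for a self-consistently defined $\alpha\in(1,2]$. The growth in $L^\infty$ or in $L^2$ can give the wrong answer.
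\item Under the same assumption we classify the limit laws. Besides the Gaussian limits and the martingale limits of the classical theory there is exactly one further component, which is stable. An elementary example shows that it occurs, and disproves the expectation mentioned above.
\end{itemize}

We work in the setting of \cite{DH}. Particles move independently in a Polish space $E$ according to a Markov process, possibly with killing. A particle at $y$ branches at rate $\gamma(y)$ and is replaced by a point measure $\mathcal Z$ of $N$ offspring, which may be placed anywhere in $E$; the corresponding expectation is $\mathcal E_y$. We suppose that there is no explosion, and write
\[
X_t=\sum_{i=1}^{N_t}\delta_{x_i(t)},\qquad X_t[f]=\int_E f\,\dd X_t,\qquad \psi_t[f](x)=\E_x\big[X_t[f]\big],
\]
where $\PP_x$ is the law of the process started from one particle at $x$. The filtration of the genealogy is $(\cF_t)$. The following assumption is in force throughout.

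\begin{enumerate}[label=(PF),ref=(PF)]
\item\label{PF} There are $\lambda>0$, a function $\varphi:E\to(0,\infty)$ and a probability measure $\mu$ such that $\mu[\varphi]=1$, $\psi_t[\varphi]=\e^{\lambda t}\varphi$ and $\mu\psi_t=\e^{\lambda t}\mu$. Moreover, with $W_t=\e^{-\lambda t}X_t[\varphi]$, for $\mu$-almost every $x$,
\[
\lim_{t\to\infty}\sup_{|g|\le\varphi}\big|\e^{-\lambda t}\psi_t[g](x)-\mu[g]\varphi(x)\big|=0
\quad\text{and}\quad \sup_{t\ge0}\E_x[W_t^2]<\infty .
\]
\end{enumerate}
This follows from the uniform Perron--Frobenius assumption (Ha) of \cite{DH} when $\gamma$ and $\mathcal E_\cdot[N^2]$ are bounded, and is much weaker.

Let $\PP=\int\PP_x\,\mu(\dd x)$, let $x_0$ be the initial position, and let $W$ be the limit of the martingale $W_t$. We write $m=\e^\lambda$, and $\|\cdot\|_p$ for the norm of $L^p(\mu)$. For real $f\in L^1(\mu)$, the fluctuation and its mean are
\[
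F_t=X_t[f]-\e^{\lambda t}\mu[f]W,\qquad g_t(x)=\E_x[F_t]=\psi_t\big[f-\mu[f]\varphi\big](x).
\]
We always exclude the degenerate case in which $F_n$ is a function of $x_0$ for every integer $n$. The notation $Z_t\Rightarrow Z$ means that
\[
\E_x[\e^{\ii\theta Z_t}]\to\E_x[\e^{\ii\theta Z}]\quad\text{in $\mu$-measure, for every }\theta\in\mathbb R.
\]
Finally, $G$ denotes a standard normal variable independent of $X$.

We first state the results in a special case, which already shows the new phenomena.
\begin{enumerate}[label=(S),ref=(S)]
\item\label{S} Particles split into two at rate $\lambda$, at the position of the parent. The motion is conservative with invariant law $\mu$, and its transition kernel satisfies $P_T(x,\cdot)\ge\varepsilon\mu$ for some $T,\varepsilon>0$ and all $x$. The function $f$ is bounded.
\end{enumerate}
Let $\tau$ be independent of $X$ with $\PP(\tau=u)=(1-m^{-1})m^{-u}$ for $u=0,1,\dots$, and put
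\begin{equation}\label{eq:Y}
Y=g_\tau(x_0),\qquad r_p=\limsup_{n\to\infty}\frac1n\log\|g_n\|_p .
\end{equation}
Both depend only on the mean semigroup.

\begin{theorem*}[Gaussian fluctuations (simplified)]
Under \ref{S}, there is a function $c>0$ with $F_t/c(t)\Rightarrow\sqrt W G$ if and only if $Y$ is in the domain of attraction of the normal law.
\end{theorem*}

\begin{theorem*}[Order of the fluctuations (simplified)]
Under \ref{S}, almost surely,
\[
\limsup_{n\to\infty}\frac1n\log|F_n|=\inf_{1\le p\le2}\max\Big(\frac\lambda p,\,r_p\Big)=:\frac\lambda\alpha .
\]
\end{theorem*}

\begin{theorem*}[Limit laws (simplified)]
Under \ref{S}, every non-degenerate limit of $F_t/c(t)$ has the form
\[
W^h+W^{1/\alpha}S .
\]
Here $W^h$ is the martingale limit attached to an eigenfunction $h$ with growth rate $\lambda/\alpha$, and $S$ is strictly $\alpha$-stable and independent of $X$. Either term may vanish. For each $\alpha\in(1,2)$ there is an example with $S\ne0$.
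\end{theorem*}

The heuristic behind these statements is as follows. A branching event at time $t-u$ and position $x$ moves the conditional mean of $F_t$ by about $g_u(x)$. The number of such events is of order $W\e^{\lambda t}\e^{-\lambda u}\mu(\dd x)\dd u$. So $F_t$ resembles a sum of $W\e^{\lambda t}$ independent copies of $Y$. If $g_u\approx\e^{\lambda_2u}h$ with $h$ bounded, then $Y$ has tail index $\lambda/\lambda_2$, and the three classical regimes are those of finite variance, barely infinite variance and heavy tails. In that situation $Y$ is large only when $\tau$ is large. This corresponds to events near the root, which is why the large regime has an almost sure limit. In general $Y$ may also be large because $x_0$ lies in a rare set. Such sets are reached late, by a few members of a large population, and this produces a stable law.

The heuristic can fail under \ref{PF}, because rare sets may be visited by large groups of relatives at once. We repair it by grouping the particles into regeneration cycles.

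Section \ref{sec:results} contains the general statements. In Section \ref{sec:discussion} we discuss the assumptions, related methods and examples. The proofs are in Section \ref{sec:proofs}, with auxiliary results in two appendices.

\section{Main results}\label{sec:results}

\subsubsection*{Regeneration cycles}

\begin{definition}\label{def:adm}
A measurable set $A\subseteq E$ is admissible if $\mu(A)>0$, $\E[W^2;x_0\in A]<\infty$, and, for all integers $r,K\ge1$ and all functions $0\le v\le\one_A$,
\[
\big\|m^{-r}\psi_r[v]-\mu[v]\varphi\big\|_1\le\varepsilon_r\,\mu[v],\qquad
\E\big[(X_r[v]-K)_+\big]\le\eta_{r,K}\,\mu[v],
\]
where $\varepsilon_r\to0$ as $r\to\infty$, and $\eta_{r,K}\to0$ as $K\to\infty$ for each $r$.
\end{definition}

This is not an extra assumption: admissible sets always exist under \ref{PF}, and any point of positive $\mu$-mass forms one (Proposition \ref{prop:adm}). Fix an admissible set $A$ and let $\PP^A=\PP(\cdot\mid x_0\in A)$.

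Follow the descendants of the initial particle, and freeze each line of descent at the first integer time $l\ge1$ at which it is in $A$. We call this stopped process, including its starting point, the \emph{cycle}. Let $Q_l$ be the point measure of the particles frozen at time $l$, and $X^A_u$ that of the particles still unfrozen at the integer time $u$, with $X_0^A=\delta_{x_0}$. For negative integers $u$ set $X_u=X^A_u=0$, so that $F_u=-m^u\mu[f]W$ and $g_u=-m^u\mu[f]\varphi$. For $u\in\mathbb Z$, define
\begin{equation}\label{eq:Delta}
M_u=F_u-g_u(x_0),\qquad
\Delta_u=X^A_u[f]+\sum_{l\ge1}Q_l[g_{u-l}]-g_u(x_0).
\end{equation}
We shall see that $\Delta_u$ is the conditional expectation of $M_u$ given the cycle. Finally, let
\begin{equation}\label{eq:nu}
\nu=\sum_{u\in\mathbb Z}m^{-u}\,\PP(\Delta_u\in\cdot\,;\,x_0\in A),\qquad
\sigma^2(y)=\int(z^2\wedge y^2)\,\nu(\dd z).
\end{equation}
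Since $\Delta_u=m^u\Delta_0$ for $u\le0$, these terms of $\nu$ have a finite total second moment. The other terms add up to $\mu(A)/(m-1)$ times the law of
\[
D=\Delta_{\tau+1}\quad\text{under }\PP^A.
\]
Hence $\sigma^2$ is finite, and it is slowly varying at infinity exactly when $D$ is in the domain of attraction of the normal law. (We include all variables of finite variance in this domain.) In that case let $b$ be any function with
\begin{equation}\label{eq:b}
b(t)\to\infty,\qquad b(t)^2\sim\e^{\lambda t}\sigma^2(b(t)).
\end{equation}
By inversion of the regularly varying function $y^2/\sigma^2(y)$, see \cite[Theorem 1.5.12]{BGT}, such a function exists and $b(t+s)/b(t)\to\e^{\lambda s/2}$ locally uniformly in $s$.

\subsubsection*{Uniformity assumption}

The first two theorems below use only \ref{PF}. For the more explicit results we add the following.
\begin{enumerate}[label=(U),ref=(U)]
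\item\label{U} We have $\varphi,f\in L^2(\mu)$, and the three conditions below hold.
\begin{enumerate}[label=(U\arabic*),ref=(U\arabic*)]
\item\label{U1} $\varepsilon_r:=\sup_{\|g\|_1\le1}\|m^{-r}\psi_r[g]-\mu[g]\varphi\|_1\to0$ as $r\to\infty$.
\item\label{U2} $\E[X_1[g]^2;N_1>K]\le\eta_K\|g\|_2^2$ for all $g$ and $K\ge0$, with finite constants $\eta_K\to0$.
\item\label{U3} There are $\varrho\in(0,1]$ and $\iota\in\{0,1\}$ such that, for $\mu$-almost every $x$ and every $g$ for which $X_1[g]$ is $\PP_x$-integrable,
\[
\E_x\big|X_1[g]-\E_x[X_1[g]]\big|\ge\varrho\,\big|\E_x[X_1[g]]-\iota g(x)\big| .
\]
\end{enumerate}
\end{enumerate}
Condition \ref{U1} is the adjoint form of (Ha), \ref{U2} is a second moment condition, and \ref{U3} rules out statistics that grow deterministically.

\subsubsection*{Results}

We say that $Z_t\to Z$ \emph{conditionally} if $\E[\e^{\ii\theta Z_t}|\cF_s]\to\E[\e^{\ii\theta Z}|\cF_s]$ in probability for all $\theta$ and $s$. This implies joint convergence in law with any $\cF_\infty$-measurable variable.

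\begin{theorem}[Gaussian fluctuations]\label{thm:gauss}
Let $f\in L^1(\mu)$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a function $c>0$ such that $F_t/c(t)\Rightarrow\sqrt WG$ as $t\to\infty$.
\item The function $\sigma^2$ is slowly varying, and $g_n/b(n)\to0$ in $\mu$-measure along the integers.
\end{enumerate}
In this case $c\sim b$, and the convergence holds conditionally.
\end{theorem}

For the next result, call a positive sequence $(c_n)$ \emph{moderate} if
\begin{equation}\label{eq:moderate}
c_{n+s}\le K\e^{\rho s}c_n\quad\text{for all }n,s\ge0,\quad\text{for some }K\ge1\text{ and }\rho\in(0,\lambda).
\end{equation}

\begin{theorem}[Order of the fluctuations]\label{thm:size}
Let $f\in L^1(\mu)$ and let $(c_n)$ be moderate.
\begin{enumerate}[label=(\alph*)]
\item If $m^n\sigma^2(c_n)/c_n^2$ is bounded, then $M_n/c_n$ is tight.
\item Otherwise, along a subsequence, $|M_n|/c_n$ and $|F_n|/c_n$ tend to infinity in probability on $\{W>0\}$.
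\item Let $\alpha=\sup\{p\in[1,2]:\E^A|D|^p<\infty\}$, with $\sup\emptyset=1$. Then
\[
\limsup_{n\to\infty}\frac1n\log|M_n|=\frac\lambda\alpha\qquad\PP\text{-almost surely on }\{W>0\}.
\]
\end{enumerate}
\end{theorem}

Under \ref{U}, the cycle can be eliminated in favour of the quantities in \eqref{eq:Y}.

\begin{theorem}[Criteria through the mean semigroup]\label{thm:mean}
Assume \ref{U}.
\begin{enumerate}[label=(\alph*)]
\item The statements in Theorem \ref{thm:gauss} hold if and only if $Y$ is in the domain of attraction of the normal law. In this case $b(t)^2\asymp\e^{\lambda t}\big(1+\E[Y^2\wedge b(t)^2]\big)$.
\item We have $\alpha=\sup\{p\in[1,2]:\E|Y|^p<\infty\}>1$ and, almost surely on $\{W>0\}$,
\begin{equation}\label{eq:exponent}
\limsup_{n\to\infty}\frac1n\log|F_n|=\frac\lambda\alpha=\inf_{1\le p\le2}\max\Big(\frac\lambda p,\,r_p\Big).
\end{equation}
\end{enumerate}
\end{theorem}

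For symmetric semigroups, the Kesten--Stigum threshold survives whatever the spectrum is, including at equality.

\begin{corollary}[Symmetric case]\label{cor:sym}
Assume \ref{U}, that $f$, $\varphi$ and $1/\varphi$ are bounded, and that $\psi_1$ is self-adjoint on $L^2(\varphi^{-1}\mu)$. Then $\lambda/\alpha=\max(\lambda/2,r_2)$. The statements in Theorem \ref{thm:gauss} hold if and only if $2r_2\le\lambda$, and then
\[
b(n)^2\asymp m^n\Big(1+\sum_{u=0}^n m^{-u}\|g_u\|_2^2\Big).
\]
\end{corollary}

\begin{theorem}[Limit laws]\label{thm:laws}
Assume \ref{U}. Suppose that $F_t/c(t)\Rightarrow Z$ as $t\to\infty$, where $c>0$ is measurable and $Z$ is not a function of $x_0$. Then $c(t+s)/c(t)\to\e^{\lambda s/\alpha}$ for every $s\ge0$, and
\[
\frac{F_t}{c(t)}\to W^h+W^{1/\alpha}S\quad\text{conditionally}.
\]
Here $h\in L^\alpha(\mu)$ satisfies $\psi_t[h]=\e^{\lambda t/\alpha}h$ for $t\ge0$, the variable $W^h$ is the $L^1$ limit of the martingale $\e^{-\lambda t/\alpha}X_t[h]$, and $S$ is independent of $X$ and is strictly $\alpha$-stable or zero. If $\alpha=2$, then $h=0$. The convergence holds in probability if and only if $S=0$.
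\end{theorem}

To show that the stable term is needed, we introduce the \emph{timer process} with parameters $a>0$ and $\delta\in(0,1)$. Each particle carries a timer in $[0,\infty)$, which runs down at unit speed. The timer is redrawn from the exponential law $\mu$ of rate $a$ when it runs out, and also at the rings of a Poisson clock of rate $\delta$. (A timer started at $0$ waits for the first ring.) Particles split into two at rate $1$, and both children inherit the value of the timer. This process satisfies \ref{S} with $\lambda=1$.

\begin{theorem}[Stable regime]\label{thm:timer}
For the timer process, let $f$ be bounded and not $\mu$-almost everywhere constant. Put $\beta=1-\delta$ and $\kappa=(1+a)/\beta$. If $\kappa\ge2$, the statements in Theorem \ref{thm:gauss} hold, with $b(t)^2\asymp\e^t$ for $\kappa>2$ and $b(t)^2\asymp t\e^t$ for $\kappa=2$. If $\kappa<2$, then
\[
\e^{-t/\kappa}F_t\to W^{1/\kappa}S\quad\text{conditionally},
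\]
where $S$ is a centred $\kappa$-stable variable independent of $X$, whose L\'evy measure $\Pi$ is given by
\[
\Pi(\pm z>y)=\frac{a+\delta}{1+a}\,\beta^{1-\kappa}\,\Gamma(1+\kappa)\,\mu\big[(f-\mu[f])_\pm^{\kappa}\big]\,y^{-\kappa},\qquad y>0 .
\]
\end{theorem}

\begin{remark}\label{rem:main}~
\begin{itemize}
\item The timer process satisfies (Ha) and the branching and moment assumptions of \cite{DH}, and the assumptions of \cite{CZ} with a constant weight function. Its second growth rate in the supremum norm is $\beta$, so for $\delta<1/2$ it belongs to the large case left open in \cite{CZ}. Yet its fluctuations are Gaussian if $a\ge1-2\delta$ and stable otherwise, and they never converge in probability. In the stable case the exponent $\beta/(1+a)$ is strictly smaller than both $\beta$ and $r_2=\beta-a/2$.
\item By Theorem \ref{thm:size}, $m^{-n/2}M_n$ is tight if and only if $D$ has finite variance. This is the exact extent of the small regime.
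\item The convergence in Theorems \ref{thm:gauss}, \ref{thm:laws} and \ref{thm:timer} also holds in law under $\PP_x$ for every $x$ such that the mean measure of some $X_s$ under $\PP_x$ is absolutely continuous with respect to $\mu$. This follows by conditioning on $\cF_s$ as in Lemma \ref{lem:prop}.
\item Our results do not contain those of \cite{DH}, which also treat non-simple leading eigenvalues, the subtraction of further large modes, and convergence in the Skorokhod space. We do not claim Theorem \ref{thm:laws} under \ref{PF} alone.
\end{itemize}
\end{remark}

\section{Discussion}\label{sec:discussion}

\subsubsection*{Admissible sets}

The next proposition is what makes Theorems \ref{thm:gauss} and \ref{thm:size} available under \ref{PF} alone. It is proved in Appendix \ref{app:adm}.

\begin{proposition}\label{prop:adm}
For each $\varepsilon>0$ there is an admissible set $A$ with $\mu(A)>1-\varepsilon$. Every non-empty finite set of atoms of $\mu$ is admissible. Under \ref{U}, the whole space $E$ is admissible.
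\end{proposition}

\subsubsection*{Assumption \ref{U}}

Suppose that $\mu=\hat\varphi\,\vartheta$ for a reference measure $\vartheta$ and a bounded function $\hat\varphi$, and let $\hat\psi$ be the adjoint of $\psi$ with respect to $\vartheta$. By duality, \ref{U1} holds as soon as
\[
\sup_{y\in E,\,|g|\le1}\big|\e^{-\lambda t}\hat\varphi(y)^{-1}\hat\psi_t[g](y)-\vartheta[\varphi g]\big|\to0,
\]
which is (Ha) for the forward equation. In particular, (Ha) implies \ref{U1} for symmetric semigroups.

Condition \ref{U2} holds if $\gamma$ and $\mathcal E_\cdot[N^3]$ are bounded and $\mu[\gamma\,\mathcal E_\cdot[N^2\mathcal Z[v]]]\le C\mu[v]$ for $v\ge0$. The last bound is automatic for local branching. To see this, integrate the second and third moment equations \cite[Lemma A.1]{DH} against $\mu$. This gives first $\E[N_tX_t[v]]\le C\mu[v]$ and then $\E[N_t^2X_t[v]]\le C\mu[v]$ for $t\le1$. Now use $X_1[g]^2\le N_1X_1[g^2]$.

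Condition \ref{U3} holds with $\iota=0$ if $\inf_x\PP_x(N_1=0)>0$, and with $\iota=1$ if $\inf_x\PP_x(X_1=\delta_x)>0$. The latter covers all pure jump models with bounded rates. In particular, \ref{U} holds for irreducible processes with finitely many types and finite variance.

Finally, \ref{S} implies \ref{PF} and \ref{U} with $\varphi=1$. Indeed, $P_T$ contracts centred functions by the factor $1-\varepsilon$, both in the supremum norm and in $L^1(\mu)$. As the tree is independent of the motion, \ref{U2} holds with $\eta_K=\E[N_1^2;N_1>K]$. Condition \ref{U3} follows from $\E_x[X_1[g]\mid N_1]=N_1P_1g(x)$ and Jensen's inequality.

\subsubsection*{Related methods}

Several of our tools have a history. Stopping a multi-type process on its return to a given type is classical, see \cite{Doney}, and the branching property at stopping lines is treated in \cite{Jagers}. The decomposition in Lemma \ref{lem:dec} is in the spirit of the centred characteristics of \cite{IKM}. The passage from tightness to a weak-type bound in Lemma \ref{lem:dich} is analogous to Stein's maximal principle \cite{Stein}.

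The form $W^h+W^{1/\alpha}S$ is known for fixed points of the single-type smoothing transform \cite{AlM}, and we borrow the multiplicative martingale from that theory. Stable fluctuations were previously obtained from offspring laws of infinite variance, see for instance \cite{RSSZ}, and for exponential functionals of branching random walks \cite{IKM2}. In Theorem \ref{thm:timer} the offspring number and the test function are bounded, and the motion is uniformly ergodic.

\subsubsection*{Examples}

\begin{example}
Continuous spectrum fills the gap between the small and critical normalisations. Let $d\in(0,1)$ and $E=\{-1,1\}\times[0,1]$, with binary splitting at rate $1$. A particle at $(\epsilon,z)$ changes its sign $\epsilon$ at rate $z^{1/d}/2$, and jumps to a uniform point of $E$ at rate $1/2$. For $f(\epsilon,z)=\epsilon$ we have $g_u(\epsilon,z)=\epsilon\exp(u/2-uz^{1/d})$, so $\e^{-u}\|g_u\|_2^2\asymp u^{-d}$. Corollary \ref{cor:sym} gives a central limit theorem with $b(t)^2\asymp t^{1-d}\e^t$.
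\end{example}

\begin{example}
This example shows that \eqref{eq:exponent} fails if \ref{U1} is replaced by (Ha), so that $D$ cannot be replaced by $Y$ in general. Take binary splitting at rate $1$, $a=\delta=1/10$ and $\beta=9/10$. A particle has a length $\ell$, an age $r$ which grows at unit speed, and a sign $\epsilon$. All three are inherited. The sign is $0$ until age $\ell$, when each particle independently chooses $\pm1$ with equal probabilities. At age $2\ell+1$, and also at rate $\delta$, the particle restarts with $r=\epsilon=0$ and a new length, exponential of rate $a$. The restarts at rate $\delta$ give (Ha), and \ref{U2} and \ref{U3} hold as under \ref{S}. Under $\mu$, the pair $(\ell,r)$ has density proportional to $\e^{-a\ell-\delta r}$ on $\{0\le r<2\ell+1\}$.

Let $f=\epsilon\one_{\{r\ge2\ell\}}$. Then $\mu[f]=0$ and $g_u=\epsilon\,\e^{\beta u}\one_{\{2\ell\le r+u<2\ell+1\}}$. Restricting to $\ell\in[u,u+1]$ shows that $r_p\ge\beta-(a+\delta)/p$. So the infimum in \eqref{eq:exponent} is at least $3/4$.

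On the other hand, group the particles by their last restart, and within each group by the ancestor that chose their sign. A group founded at time $t-u$ contributes to $X_t[f]$ with probability $O(\e^{-au/2})$. Given that it does, the sum of the squared sizes of its subgroups has mean $O(\e^{\beta\ell+2\beta(u-\ell)})=O(\e^{3\beta u/2})$. Let $X'_t$ omit the initial group, which eventually disappears. Averaging over the signs and using the subadditivity and concavity of $z^{3/4}$, we get
\[
\E|X_t'[f]|^{3/2}\le C\int_0^t\e^{t-u}\,\e^{-au/2}\,\e^{9\beta u/8}\,\dd u\le C'\e^t .
\]
By Borel--Cantelli, $\limsup n^{-1}\log|F_n|\le2/3<3/4$.
\end{example}

\section{Proofs of the main results}\label{sec:proofs}

The letter $C$ denotes a constant which may change from line to line, and which may depend on $f$ and on a fixed Fourier variable $\theta$. A superscript $(i)$ marks a quantity computed from the descendants of particle $i$, with time shifted accordingly. For a variable $Z$, we write $Z^*=Z-Z'$, where $Z'$ is a conditionally independent copy of $Z$ given $x_0$. We also set
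\[
T(y)=\int(|z|-y)_+\,\nu(\dd z),\qquad H_y(z)=z^2\wedge y^2+2y(|z|-y)_+=z^2-(|z|-y)_+^2 .
\]
The function $H_y$ is even, convex and $2y$-Lipschitz.

\subsection{Preliminaries}

The branching property gives $F_{s+t}=\sum_{i\le N_s}F_t^{(i)}$, with summands that are independent given $\cF_s$. For integers $n,s\ge0$ it follows that $M_{s+n}-\E[M_{s+n}|\cF_s]=\sum_iM_n^{(i)}$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\max_{i\le N_s}\E_{x_i(s)}|M_n|^p\le2^p\,\E\big[|M_{s+n}|^p\,\big|\,\cF_s\big],\qquad p\ge1.
\end{equation}

The Markov kernel $\bar P g=m^{-1}\varphi^{-1}\psi_1[\varphi g]$ has invariant law $\pi=\varphi\mu$, and by \ref{PF} the corresponding stationary chain is ergodic. It therefore visits $A$ almost surely, both in the future and in the past. The first fact, and a decomposition according to the last visit, give
\begin{equation}\label{eq:kac}
\lim_{s\to\infty}\E\big[m^{-s}X_s^A[\varphi]\big]=0,\qquad
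\mu[g]=\sum_{s\ge0}m^{-s}\,\E\big[X_s^A[g];x_0\in A\big]\quad(g\ge0).
\end{equation}
The second identity lets us pass from $A$ to the whole space.

\begin{lemma}\label{lem:transfer}
Let $e_n:E\to[0,\infty]$. Suppose that, for each $s$, the maximum of $e_n$ over the particles of $X^A_s$ tends to $0$ in $\PP^A$-probability (respectively, is tight). Then $e_n(x_0)$ tends to $0$ in $\PP$-probability (respectively, is tight).
\end{lemma}

\begin{proof}
Take $g=\one_{\{e_n>\varepsilon\}}$ in \eqref{eq:kac} and use dominated convergence. For tightness, apply this to $\delta_ne_n$, for an arbitrary positive sequence $\delta_n\to0$.
\end{proof}

A \emph{node} is either the initial particle at time $0$, or a particle that is in $A$ at an integer time $k\ge1$, considered at that time. Each node starts a cycle of its own. Number the nodes $j=1,2,\dots$ in order of their times $k(j)$, breaking ties by genealogical labels. Let $\cG_j$ be generated by $x_0$ and the first $j$ cycles. Terms attached to nodes that do not exist are zero.

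\begin{lemma}\label{lem:dec}
The variable $\Delta_u$ is the conditional expectation of $M_u$ given the cycle. Moreover, for $n\ge0$,
\[
\E[M_n|\cG_J]=\sum_{j\le J}\Delta^{(j)}_{n-k(j)}\longrightarrow M_n\quad\text{as }J\to\infty,
\]
almost surely and in $L^1$.
\end{lemma}

\begin{proof}
By the first part of \eqref{eq:kac}, $W=\sum_lm^{-l}\sum_{i\in Q_l}W^{(i)}$. Hence
\[
F_u=X^A_u[f]+\sum_{l\ge1}\sum_{i\in Q_l}F_{u-l}^{(i)},
\]
and the series converges absolutely in $L^1$. Conditioning on the cycle proves the first claim.

Every node other than the first is produced by the cycle of a strictly earlier node. So the time and position of node $j$ are $\cG_{j-1}$-measurable. Given $\cG_{j-1}$, its descendants form a copy of $X$ which is independent of the rest of the tree. Since $F_n-F^{(j)}_{n-k(j)}$ depends only on the rest of the tree, the $j$th increment of $\E[M_n|\cG_J]$ is $\Delta^{(j)}_{n-k(j)}$. Finally, the cycles exhaust the tree, so $M_n$ is $\cG_\infty$-measurable.
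\end{proof}

We record three consequences of the definitions. First, \eqref{eq:Delta} shows that, for $0\le s\le n$,
\begin{equation}\label{eq:split}
\Delta_n=\Big(\sum_{l\le s}Q_l[g_{n-l}]+X_s^A[g_{n-s}]-g_n(x_0)\Big)+\sum_{i\in X_s^A}\Delta^{(i)}_{n-s},
\end{equation}
and the bracket equals $\E[\Delta_n|\cF_s]$. Secondly, on $\{x_0\in A\}$ the nodes at time $k$ have mean measure at most $m^k\one_A\mu$. Split each increment in Lemma \ref{lem:dec} into its truncation to $[-y,y]$ and the excess, and centre both parts. Estimating the first sum in $L^2$ and the second in $L^1$, we obtain
\begin{equation}\label{eq:upper}
\E\big[|M_n|;x_0\in A\big]\le\big(m^n\sigma^2(y)\big)^{1/2}+2m^nT(y),\qquad y>0 .
\end{equation}
With \eqref{eq:jensen} and Lemma \ref{lem:transfer}, this shows that $\sigma^2$ vanishes only in the excluded degenerate case. Thirdly, let $(c_n)$ be moderate. Split $T(c_n)=\int_{c_n}^\infty\nu(|z|>y)\dd y$ at the points $K\e^{\rho s}c_n$, $s\ge0$. Since $\e^\rho<m$, this gives
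\begin{equation}\label{eq:tail}
m^nT(c_n)\le Cc_n\sup_{l\ge n}m^l\nu(|z|>c_l).
\end{equation}

The next lemma is a law of large numbers which holds uniformly over test functions supported in $A$, however small their support. It is the source of all our lower bounds.

\begin{lemma}\label{lem:lln}
Let $s_n\ge0$ be real, let $t_{n,k}=s_n+k$ for integers $k\ge0$, and let $v_{n,k}$ be complex functions vanishing off $A$. Put
\[
a_n=\sum_k\e^{\lambda t_{n,k}}\|v_{n,k}\|_1,\qquad a_n'=\sum_k\e^{\lambda t_{n,k}}\|v_{n,k}\|_2^2 .
\]
\begin{enumerate}[label=(\alph*)]
\item If $a_n$ is bounded and $a_n'\to0$, then
\[
\sum_kX_{t_{n,k}}[v_{n,k}]-W\sum_k\e^{\lambda t_{n,k}}\mu[v_{n,k}]\to0\quad\text{in }L^1(\PP).
\]
\item If $0\le v_{n,k}\le1$ and $a_n\to\infty$, then $\sum_kX_{t_{n,k}}[v_{n,k}]\to\infty$ in probability on $\{W>0\}$.
\item Let $\zeta_{n,k}\in[0,1]$ be functions of the cycle. If $\sum_j\zeta^{(j)}_{n,k(j)}$ is tight under $\PP^A$, then
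\[
\limsup_n\sum_{k\ge0}m^k\,\E[\zeta_{n,k};x_0\in A]<\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $v_{n,k}\ge0$. For fixed $R$ and $\delta$, the terms with $t_{n,k}<R$ contribute $O(\sqrt{a_n'})$ to $a_n$, and the sets $\{v_{n,k}>\delta\}$ contribute at most $a_n'/\delta$. Letting $R\to\infty$ and $\delta\to0$ slowly with $n$, and discarding these parts, we may assume that $s_n\to\infty$ and $v_{n,k}\le\delta_n\to0$.

Fix integers $r$ and $K$, and abbreviate $t=t_{n,k}$ and $v=v_{n,k}$. Then
\[
X_t[v]-X_{t-r}[\psi_r[v]]=\sum_{i\le N_{t-r}}\big(X_r^{(i)}[v]-\psi_r[v](x_i(t-r))\big).
\]
Write $X_r^{(i)}[v]$ as its minimum with $K\delta_n$ plus the excess, and centre both parts given $\cF_{t-r}$. By Definition \ref{def:adm}, applied to $v/\delta_n$, the excesses summed over $i$ and $k$ have $L^1$ norm at most $2\eta_{r,K}a_n$. For each $k$, the sum of the truncated parts has variance at most $K\delta_n\e^{\lambda t}\mu[v]$. These sums are orthogonal when $k$ runs through a residue class modulo $r$. So their total has $L^2$ norm at most $(rK\delta_na_n)^{1/2}$. Definition \ref{def:adm} also gives
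\[
\E\big|X_{t-r}[\psi_r[v]]-\e^{\lambda t}\mu[v]W_{t-r}\big|\le\varepsilon_r\e^{\lambda t}\mu[v].
\]
As $W_t\to W$ in $L^1$, the $L^1$ norm in (a) has upper limit at most $(2\eta_{r,K}+\varepsilon_r)\sup_na_n$. Let $K\to\infty$ and then $r\to\infty$.

(b) Truncating the sums, we may assume that $a_n$ is finite. Now apply (a) to $v_{n,k}/a_n$.

(c) Put $v_{n,k}(x)=\one_A(x)\E_x[\zeta_{n,k}]$. Under $\PP^A$, the total compensator of $\sum_j\zeta^{(j)}_{n,k(j)}$ with respect to $(\cG_j)$ is $\sum_kX_k[v_{n,k}]$. If we stop when the sum first exceeds $K$, the compensator has mean at most $K+1$. Hence the compensators are tight. Since $\PP^A(W>0)>0$, the claim follows from (b).
\end{proof}

\begin{lemma}\label{lem:dich}
Let $(c_n)$ be a positive sequence. Either $|M_n|/c_n$ and $|F_n|/c_n$ tend to infinity in probability on $\{W>0\}$ along a subsequence, or
\begin{equation}\label{eq:weak}
\sup_{u,s\ge0}\;m^s\,\E\big[(M_u^*/c_{u+s})^2\wedge1;\,x_0\in A\big]<\infty .
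\end{equation}
If \eqref{eq:weak} holds and $(c_n)$ is moderate, then $M_n/c_n$ is bounded in $L^p(\PP^A)$ for some $p>1$.
\end{lemma}

\begin{proof}
Suppose that the expression in \eqref{eq:weak} tends to infinity along a sequence of pairs $(u,s)$. Necessarily $s\to\infty$. Let $v(x)=\one_A(x)\E_x[(M_u^*/c_{u+s})^2\wedge1]$. By Lemma \ref{lem:lln}(b), $X_s[v]\to\infty$ in probability on $\{W>0\}$. Apply Theorem \ref{thm:esseen} to $F_{u+s}=\sum_iF_u^{(i)}$, conditionally on $\cF_s$. It shows that $F_{u+s}$ lies in any given interval of length $c_{u+s}$ with conditional probability at most $CX_s[v]^{-1/2}$. The same then holds for $M_{u+s}$, which gives the first alternative.

If \eqref{eq:weak} and \eqref{eq:moderate} hold, then $\PP^A(|M_u^*|\ge K\e^{\rho s}c_u)\le Cm^{-s}$ for all $u,s$. So $M_u^*/c_u$ is bounded in $L^p(\PP^A)$ for $1<p<\lambda/\rho$. Since $\E[M_u|x_0]=0$, Jensen's inequality gives the same bound for $M_u/c_u$.
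\end{proof}

\begin{lemma}\label{lem:prop}
Suppose that $F_t/c(t)\Rightarrow Z$, along the reals or along the integers, and let $\chi(x,\theta)=\E_x[\e^{\ii\theta Z}]$. Then
\begin{equation}\label{eq:prop}
\E\big[\e^{\ii\theta F_{t+s}/c(t)}\,\big|\,\cF_s\big]-\prod_{i\le N_s}\chi(x_i(s),\theta)\to0\quad\text{in }L^1(\PP),
\end{equation}
uniformly for real $s\ge0$ and $\theta$ in bounded sets. For $Z=\sqrt WG$, the product equals $\E[\exp(-\theta^2\e^{\lambda s}W/2)|\cF_s]$.
\end{lemma}

\begin{proof}
Let $\chi_t(x,\theta)=\E_x[\e^{\ii\theta F_t/c(t)}]$. The conditional expectation is $\prod_i\chi_t(x_i(s),\theta)$, so the $L^1$ norm in \eqref{eq:prop} is at most $\e^{\lambda s}\|\chi_t(\cdot,\theta)-\chi(\cdot,\theta)\|_1$. This tends to zero. The convergence is locally uniform in $\theta$, because $F_t/c(t)$ converges in law under $\PP$ and
\[
\|\chi_t(\cdot,\theta)-\chi_t(\cdot,\theta')\|_1\le\E\big[2\wedge\big(|\theta-\theta'||F_t|/c(t)\big)\big].
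\]
The last claim follows from $\e^{\lambda s}W=\sum_iW^{(i)}$.
\end{proof}

\subsection{Gaussian fluctuations}

\begin{proof}[Proof of Theorem \ref{thm:gauss}, (ii) implies (i)]
Write $b_n=b(n)$. We first show that slow variation of $\sigma^2$ alone implies
\begin{equation}\label{eq:cltM}
M_n/b_n\Rightarrow\sqrt WG .
\end{equation}
By Lemma \ref{lem:rv} and \eqref{eq:b},
\begin{equation}\label{eq:lind}
m^nT(\varepsilon b_n)=o(b_n)\quad\text{for every }\varepsilon>0.
\end{equation}
Since $\E^A|\Delta_n|\le\varepsilon b_n+m^nT(\varepsilon b_n)/\mu(A)$, we have $\E^A|\Delta_n|=o(b_n)$. By \eqref{eq:split} and Jensen's inequality, $\E_{x_i(s)}|\Delta_n|\le2\E[|\Delta_{n+s}|\,|\cF_s]$ for all $i\in X_s^A$. Lemma \ref{lem:transfer} then shows that $\Delta_n/b_n\to0$ in $\PP$-probability. It follows that, for each fixed $j$, the term $\Delta^{(j)}_{n-k(j)}/b_n$ tends to zero in probability. It remains to apply Lemma \ref{lem:cond} to the terms with $j\ge2$.

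For $k\ge1$ put $w_{n,k}(x)=\one_A(x)\big(1-\E_x[\e^{\ii\theta\Delta_{n-k}/b_n}]\big)$, and let
\[
\nu_n=\sum_{k\ge1}m^k\,\PP(\Delta_{n-k}/b_n\in\cdot\,;x_0\in A).
\]
The same sum over all $k\in\mathbb Z$ is the image of $m^n\nu$ under $z\mapsto z/b_n$, and the omitted terms have total mass at most $m/(m-1)$. As $z^2\wedge1\le\varepsilon^2+2(|z|-\varepsilon)_+$, we deduce from \eqref{eq:b} and \eqref{eq:lind} that
\[
\int(|z|-\varepsilon)_+\,\nu_n(\dd z)\to0\quad(\varepsilon>0),\qquad\int(z^2\wedge1)\,\nu_n(\dd z)\to1 .
\]
For $\varepsilon\le1/2$, Taylor's formula gives, with $C$ independent of $\varepsilon$,
\[
\big|1-\e^{\ii\theta z}+\ii\theta z-\tfrac12\theta^2(z^2\wedge1)\big|\le C\varepsilon(z^2\wedge1)+C(|z|-\varepsilon)_+ .
\]
Since $\E_x[\Delta_u]=0$, it follows that $\sum_km^k\mu[w_{n,k}]\to\theta^2/2$ and that $\sum_km^k\|w_{n,k}\|_1$ is bounded. As $|w_{n,k}|\le2$, we also have
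\[
|w_{n,k}(x)|^2\le C\varepsilon^2|w_{n,k}(x)|+C\one_A(x)\,\E_x\big[(|\Delta_{n-k}|/b_n-\varepsilon)_+\big],
\]
so $\sum_km^k\|w_{n,k}\|_2^2\to0$. Hence $\sum_kX_k[|w_{n,k}|^2]\to0$ and, by Lemma \ref{lem:lln}(a), $\sum_kX_k[w_{n,k}]\to\theta^2W/2$, both in $L^1$. Lemma \ref{lem:cond} now yields \eqref{eq:cltM}.

Adding $g_n(x_0)/b_n$ gives $F_n/b_n\Rightarrow\sqrt WG$. For $t=n+s$ with $s\in[0,1)$, apply Lemma \ref{lem:prop} with $\theta b_n/b(t)=\theta\e^{-\lambda s/2}+o(1)$ in place of $\theta$. This gives $F_t/b(t)\Rightarrow\sqrt WG$. A second application of the lemma shows that the convergence holds conditionally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}, (i) implies (ii)]
Write $c_n=c(n)$. By Lemma \ref{lem:prop}, $F_{n+1}/c_n$ converges in law to $\sqrt{mW}G$. Convergence of types gives $c_{n+1}/c_n\to\sqrt m$. In particular $(c_n)$ is moderate.

\emph{Step 1: Convergence of first moments.} By Lemma \ref{lem:dich}, $M_n/c_n$ is bounded in $L^p(\PP^A)$ for some $p>1$. Put $e_n(x)=\E_x|M_n/c_n|^p$. By \eqref{eq:jensen} and Lemma \ref{lem:transfer}, $e_n(x_0)$ is tight under $\PP$.

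Let $d_n(x)$ be the Wasserstein-$1$ distance between the laws of $F_n/c_n$ and $\sqrt WG$ under $\PP_x$. Every subsequence has a further subsequence along which the characteristic functions converge for almost all $(x,\theta)$. Along it, the laws converge weakly for almost all $x$. A weakly convergent sequence of laws with bounded centred $p$th moments has bounded means, and therefore converges in the Wasserstein-$1$ distance. Thus $d_n\one_{\{e_n\le K\}}\to0$ almost everywhere along the subsequence, for each $K$. It follows that $d_n\to0$ in $\mu$-measure. In particular,
\begin{equation}\label{eq:meanzero}
g_n/c_n\to0\quad\text{in $\mu$-measure},
\end{equation}
and the Wasserstein convergence holds for $M_n/c_n$ as well.

\emph{Step 2: The first cycle is negligible.} Fix $s$. By \eqref{eq:meanzero}, the bracket in \eqref{eq:split} is $o(c_n)$ in probability. The other term is the conditional expectation of $\sum_{i\in X_s^A}M^{(i)}_{n-s}$ given $\cF_s$ and the cycle. By Step 1, with independent standard normal variables $G_i$,
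\[
\E\Big[\Big|\sum_{i\in X_s^A}\frac{M_{n-s}^{(i)}}{c_n}\Big|\,\Big|\,\cF_s\Big]\to
\E\Big[\Big|\sum_{i\in X_s^A}\sqrt{m^{-s}W^{(i)}}\,G_i\Big|\,\Big|\,\cF_s\Big]\le\big(m^{-s}X_s^A[\varphi]\big)^{1/2}
\]
in probability. Letting $s\to\infty$ and using \eqref{eq:kac}, we see that $\Delta_n/c_n\to0$ in probability.

\emph{Step 3: All cycles are negligible.} We claim that
\begin{equation}\label{eq:max}
\sup_j|\Delta^{(j)}_{n-k(j)}|/c_n\to0\quad\text{in probability}.
\end{equation}
Fix $s$ and $\varepsilon>0$. Step 2 and a union bound deal with the nodes with $k(j)<s$. Any other node descends from a particle $i$ alive at time $s$. By Lemma \ref{lem:dec}, its term is an increment of a martingale closed by $M_{n-s}^{(i)}$. If an increment exceeds $4\varepsilon c_n$ in modulus, then this martingale exceeds $2\varepsilon c_n$ in modulus. By Doob's inequality for the convex function $(|z|/c_n-\varepsilon)_+$, the conditional probability given $\cF_s$ that this happens for some $i$ is at most
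\[
\frac1\varepsilon\sum_{i\le N_s}\E_{x_i(s)}\big[(|M_{n-s}|/c_n-\varepsilon)_+\big]\longrightarrow
\frac1\varepsilon\sum_{i\le N_s}\E_{x_i(s)}\big[(m^{-s/2}\sqrt W|G|-\varepsilon)_+\big].
\]
The convergence holds in probability, by Step 1. The mean of the limit is at most $\varepsilon^{-2}\E[WG^2;WG^2>\varepsilon^2m^s]$, which tends to zero as $s\to\infty$. This proves \eqref{eq:max}.

\emph{Step 4: The tail of $\nu$.} Choose $\varepsilon_n\to0$ so slowly that, with probability tending to one, no term in \eqref{eq:max} exceeds $\varepsilon_n$. Apply Lemma \ref{lem:lln}(c) to $\zeta_{n,k}=\one_{\{|\Delta_{n-k}|>\varepsilon_nc_n\}}$, and add the terms with $k<0$, whose total is at most $1/(m-1)$. We obtain $m^n\nu(|z|>\varepsilon_nc_n)\le C$ for large $n$. For any fixed $L$ we have $\varepsilon_{n+L}c_{n+L}\le c_n$ for large $n$, and so $m^n\nu(|z|>c_n)\le Cm^{-L}$. Together with \eqref{eq:tail}, this shows that
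\[
m^n\nu(|z|>c_n)\to0,\qquad m^nT(c_n)=o(c_n).
\]

\emph{Step 5: Conclusion.} As $M_n/c_n$ has a non-zero limit in law under $\PP^A$, inequality \eqref{eq:upper} now gives $\liminf m^n\sigma^2(c_n)/c_n^2>0$. Hence $y^2\nu(|z|>y)=o(\sigma^2(y))$ along $y=c_n$. By monotonicity and the boundedness of $c_{n+1}/c_n$, this holds as $y\to\infty$. So $\sigma^2$ is slowly varying, by Lemma \ref{lem:rv}. Comparing \eqref{eq:cltM} with Step 1 gives $c_n\sim b_n$, and \eqref{eq:meanzero} completes the proof of (ii). Finally, $F_t/b(t)$ and $F_t/c(t)$ have the same non-zero limit in law, so $c\sim b$.
\end{proof}

\subsection{Order of the fluctuations}

\begin{proof}[Proof of Theorem \ref{thm:size}]
(a) Since $y^2\nu(|z|>y)\le\sigma^2(y)$, inequalities \eqref{eq:tail} and \eqref{eq:upper} give
\begin{equation}\label{eq:L1}
\E^A|M_n|\le Cc_n .
\end{equation}
Tightness under $\PP$ follows from \eqref{eq:jensen}, \eqref{eq:moderate} and Lemma \ref{lem:transfer}.

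(b) Suppose that there is no such subsequence. By Lemma \ref{lem:dich}, $M_n/c_n$ is bounded in $L^1(\PP^A)$. By Lemma \ref{lem:dec} and Theorem \ref{thm:burk}, $\sum_j(\Delta^{(j)}_{n-k(j)}/c_n)^2$ is tight under $\PP^A$. Apply Lemma \ref{lem:lln}(c) to $\zeta_{n,k}=(\Delta_{n-k}/c_n)^2\wedge1$, and add the terms with $k<0$ as before. This shows that $m^n\sigma^2(c_n)/c_n^2$ is bounded.

(c) Let $c_n=m^{n/p}$ with $p>1$. This sequence is moderate, and the condition in (a) reads $\sigma^2(y)=O(y^{2-p})$. The condition holds if $p<\alpha$. Conversely, it forces $p\le2$ and $\PP^A(|D|>y)=O(y^{-p})$, so it fails if $p>\alpha$. In the latter case (b) gives almost sure divergence on $\{W>0\}$ along a further subsequence. This proves the lower bound, for $F_n$ as well as for $M_n$.

For the upper bound, \eqref{eq:L1} holds with $c_n=m^{n/p}$ for $1<p<\alpha$, and trivially for $p=1$. So for $\rho>\lambda/\alpha$ we have $\sum_n\e^{-\rho n}\E^A|M_n|<\infty$. By \eqref{eq:jensen} and \eqref{eq:kac}, $\sum_n\e^{-\rho n}\E_x|M_n|<\infty$ for $\mu$-almost every $x$. Hence $\e^{-\rho n}M_n\to0$ almost surely.
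\end{proof}

\subsection{Criteria through the mean semigroup}

By Theorems \ref{thm:gauss} and \ref{thm:size}, neither $\alpha$ nor the validity and normalisation of the central limit theorem depends on $A$. From now on we assume \ref{U} and take $A=E$. The cycle is then the process up to time $1$, and
\[
D=X_1[g_\tau]-g_{\tau+1}(x_0).
\]
The map $g\mapsto X_1[g]$ is bounded from $L^p(\mu)$ to $L^p(\PP)$ for $p=1$ and, by \ref{U2}, for $p=2$. By the Riesz--Thorin theorem it is bounded for $1\le p\le2$, and so is $\psi_1$. The numbers $\varepsilon_r$ in \ref{U1} are submultiplicative, so $m^{-u}\|g_u\|_1$ decays exponentially. As $\|g_u\|_p^p\le\|g_u\|_1^{2-p}\|g_u\|_2^{2p-2}$, we get
\begin{equation}\label{eq:DY}
\E|Y|^p<\infty\ \text{ for some }p>1,\qquad \E|D|^p\le C\,\E|Y|^p\ \text{ for }1\le p\le2 .
\end{equation}

For an integrable variable $Z$, write $T_Z(y)=\E[(|Z|-y)_+]$ and $V_Z(y)=\E[H_y(Z)]$. By Lemma \ref{lem:rv}, $Z$ is in the domain of attraction of the normal law if and only if
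\begin{equation}\label{eq:DA}
yT_Z(y)=o\big(1+V_Z(y)\big),\qquad y\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
We first bound $Y$ in terms of $D$. By \ref{U3}, $|g_{j+1}(x)|\le|g_j(x)|+\varrho^{-1}\E_x|\Delta_{j+1}|$. Hence
\[
|g_u(x)|\le|g_0(x)|+\varrho^{-1}\sum_{i=1}^u\E_x|\Delta_{u-i+1}| .
\]
Let $w_i=1/((i+1)(i+2))$ for $i\ge0$. These weights sum to one, and $\PP(\tau=u)=m^{-i}\PP(\tau=u-i)$ for $i\le u$. So for every even convex $\Phi$ with $\Phi(0)=0$, Jensen's inequality gives
\begin{equation}\label{eq:YD}
\E[\Phi(Y)]\le\mu[\Phi(2g_0)]+\sum_{i\ge1}m^{-i}w_i\,\E\big[\Phi\big(D/(\varrho w_i)\big)\big].
\end{equation}
Take $\Phi=H_y$, using $H_y(Kz)\le K^2H_y(z)$ for $K\ge1$, and then $\Phi(z)=y(|z|-y)_+$. Since $g_0\in L^2(\mu)$, we obtain
\begin{equation}\label{eq:YD2}
V_Y(y)\le C\big(1+V_D(y)\big),\qquad
yT_Y(y)\le o(1)+\sum_{i\ge1}\frac{m^{-i}}{\varrho^2w_i}\,y_iT_D(y_i),\quad y_i=\varrho w_iy .
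\end{equation}

Next we bound $D$ in terms of $Y$. Let $\delta\in(0,1]$, and write $g_u=g'+g''$, where $g'$ is the truncation of $g_u$ to $[-\delta y,\delta y]$. We have $(2|X_1[g']|-y)_+\le y^{-1}X_1[g']^2\one_{\{N_1>1/(2\delta)\}}$. Also, $\E[\Phi(D)]\le\E[\Phi(2X_1[g_\tau])]$ for $\Phi$ as above. By \ref{U2}, it follows that
\begin{equation}\label{eq:DY2}
yT_D(y)\le2m\,yT_Y(\delta y)+\eta_{1/(2\delta)}V_Y(y).
\end{equation}
The same splitting with $\delta=1$, together with $H_y(z+z')\le z^2+2y|z'|$, gives $V_D\le CV_Y$. Thus $1+V_D\asymp1+V_Y$.

(a) If $D$ satisfies \eqref{eq:DA}, then so does $Y$. This follows from \eqref{eq:YD2} and dominated convergence, because $y_iT_D(y_i)\le V_D(y)$. If $Y$ satisfies \eqref{eq:DA}, then so does $D$: let $y\to\infty$ and then $\delta\to0$ in \eqref{eq:DY2}. In that case $\sigma^2(y)\asymp1+V_D(y)\asymp1+\E[Y^2\wedge y^2]$. Moreover, for every $\varepsilon>0$,
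\[
\mu\big[(|g_n|-\varepsilon b(n))_+\big]\le Cm^nT_Y(\varepsilon b(n))=o\big(m^n\sigma^2(b(n))/b(n)\big)=o(b(n)).
\]
So the second condition in Theorem \ref{thm:gauss}(ii) holds automatically.

(b) By \eqref{eq:DY} and \eqref{eq:YD}, the variables $D$ and $Y$ have finite moments of the same orders $p\in[1,2]$, and $\alpha>1$. For $1\le p<\alpha$ we have $\|g_n\|_p^p\le Cm^n$, so by \eqref{eq:L1},
\begin{equation}\label{eq:FL1}
\E|F_n|\le Cm^{n/p}.
\end{equation}
Borel--Cantelli and the proof of Theorem \ref{thm:size}(c) give the first equality in \eqref{eq:exponent}. Finally, $\E|Y|^p$ is a multiple of $\sum_um^{-u}\|g_u\|_p^p$. Hence $r_p\le\lambda/p$ for $p<\alpha$, and $r_p\ge\lambda/p$ for $\alpha<p\le2$. As $r_p$ is non-decreasing in $p$, the second equality follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\varphi^{-1}\mu)$, whose norm is equivalent to $\|\cdot\|_2$. Since $\langle g_n,g_n\rangle=\langle g_0,g_{2n}\rangle\le C\|g_{2n}\|_1$, we have $r_p=r_2$ for $1\le p\le2$. So $\lambda/\alpha=\max(\lambda/2,r_2)$. If $2r_2>\lambda$, then $Y$ has an infinite moment of some order less than $2$, and is not in the domain of attraction of the normal law.

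Suppose that $2r_2\le\lambda$, and let $L=m^{-1/2}\psi_1$. The spectral measure of $g_0$ for $L$ is carried by $[-1,1]$. So $m^{-u}\|g_u\|_2^2$ is comparable to a non-increasing sequence, and its partial sums $\Sigma_n$ satisfy $1+\Sigma_{n+o(n)}\sim1+\Sigma_n$. If $\Sigma_n$ is bounded, then $Y$ has finite variance and we are done. Assume that $\Sigma_n\to\infty$. We show that
\begin{equation}\label{eq:symV}
\sum_{u\ge0}m^{-u}\mu[H_y(g_u)]\sim\Sigma_n,\qquad y=m^{n/2}.
\end{equation}
The upper bound follows by using $H_y(z)\le z^2$ for $u\le n$ and $H_y(z)\le2y|z|$ for $u>n$.

For the lower bound we use the Chebyshev polynomials $q_j$, as in Carne's work \cite{Carne}. If $(S_u)$ is a simple random walk, then $z^u=\E[q_{|S_u|}(z)]$. For $u\le n$, put
\[
\tilde g_u=m^{u/2}\,\E\big[q_{|S_u|}(L)g_0;\,|S_u|\le n^{2/3}\big].
\]
As $|q_j|\le1$ on $[-1,1]$, Hoeffding's inequality gives $m^{-u}\|g_u-\tilde g_u\|_2^2\le C\exp(-n^{1/3})$. The operator $L$ is bounded for the supremum norm, because $\varphi$ and $1/\varphi$ are bounded. The three-term recurrence for $q_j$ therefore gives $|\tilde g_u|\le m^{u/2}\exp(Cn^{2/3})$. This is at most $y$ when $u\le n-C'n^{2/3}$. For such $u$ we have $H_y(g_u)\ge g_u^2-(g_u-\tilde g_u)^2$, and \eqref{eq:symV} follows.

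Thus $V_Y$ is slowly varying. Since $V_Y'=2T_Y$, we have $yT_Y(y)\le V_Y(y)-V_Y(y/2)$, so $Y$ satisfies \eqref{eq:DA}. The order of $b(n)$ follows from Theorem \ref{thm:mean}(a), \eqref{eq:symV} and $b(n)=m^{n/2+o(n)}$.
\end{proof}

\subsection{Limit laws}

\begin{proof}[Proof of Theorem \ref{thm:laws}]
\emph{Step 1: The normalisation.} Given $\cF_s$, let $Z_i$, $i\le N_s$, be independent with laws $\PP_{x_i(s)}(Z\in\cdot)$. By Lemma \ref{lem:prop}, $F_{t+s}/c(t)\Rightarrow\sum_iZ_i$. This limit is not almost surely zero, because $Z$ is not a function of $x_0$. By convergence of types, $c(t+s)/c(t)$ has a limit in $(0,\infty)$. The limit is measurable and multiplicative in $s$, so it equals $\e^{\rho s}$ for some $\rho$. Moreover,
\begin{equation}\label{eq:fixed}
(x_0,Z)\stackrel{\mathrm d}=\Big(x_0,\ \e^{-\rho s}\sum_{i\le N_s}Z_i\Big),\qquad s\ge0 .
\end{equation}
We have $c(n)=\e^{\rho n+o(n)}$, so \eqref{eq:FL1} gives $\rho\le\lambda/\alpha$. On the other hand, we saw in the proof of Theorem \ref{thm:size}(c) that $m^{-n/p}F_n$ is not tight for $p>\alpha$. Hence $\rho=\lambda/\alpha$.

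\emph{Step 2: Moments of the limit.} By Lemma \ref{lem:dich}, \eqref{eq:weak} holds. Letting $u\to\infty$ there gives $\E[(\e^{-\rho s}Z^*)^2\wedge1]\le C\e^{-\lambda s}$, first for integer $s$ and then for all $s\ge0$. In particular $\PP(|Z^*|>y)=O(y^{-\alpha})$. Since $\alpha>1$, the function $h(x)=\E_x[Z]$ is defined almost everywhere. By Jensen's inequality, $\bar Z=Z-h(x_0)$ satisfies
\begin{equation}\label{eq:Zbar}
\E\big[H_1(\e^{-\rho s}\bar Z)\big]\le C\e^{-\lambda s},\qquad \E|\bar Z|^p<\infty\quad(1\le p<\alpha).
\end{equation}

\emph{Step 3: The eigenfunction.} Let $K_s=\e^{-\rho s}X_s[h]-h(x_0)$ and $\bar Z_i=Z_i-h(x_i(s))$. By \eqref{eq:fixed}, $K_s+\e^{-\rho s}\sum_i\bar Z_i$ has the law of $\bar Z$, jointly with $x_0$. The sum is integrable, and centred given $\cF_s$. Hence $\E[K_s|x_0]=0$ and $\sup_s\E|K_s|^p<\infty$ for $1\le p<\alpha$. As $K_{s+r}-K_s=\e^{-\rho s}\sum_iK_r^{(i)}$, the process $K$ is a martingale, and it converges in $L^1$. Put $W^h=h(x_0)+K_\infty$.

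The increments of $\E[K_\infty|\cG_j]$ are $\e^{-\rho k(j)}K_1^{(j)}$. By Theorem \ref{thm:burk}, their squares are almost surely summable. Lemma \ref{lem:lln}(c), for an array that does not depend on $n$, gives
\[
\sum_{k\ge0}m^k\,\E\big[(m^{-k/\alpha}K_1)^2\wedge1\big]<\infty .
\]
If $\alpha=2$, the terms equal $\E[K_1^2\wedge m^k]$, so $K_1=0$. If $\alpha<2$, we get $\sum_km^k\PP(|K_1|^\alpha>m^k)<\infty$, so $\E|K_1|^\alpha<\infty$. Now $\E_x[X_1[h]]=\e^\rho h(x)$, and \ref{U3} gives $\varrho(\e^\rho-1)|h(x)|\le\e^\rho\E_x|K_1|$. Therefore $h\in L^\alpha(\mu)$ and $\psi_s[h]=\e^{\rho s}h$, with $h=0$ if $\alpha=2$.

For integer $r$, the map $g\mapsto X_r[g]$ is bounded on $L^1$ and on $L^2$ (see Appendix \ref{app:adm}), hence on $L^\alpha$. So $\E|K_r|^\alpha<\infty$, and $K_r=0$ if $\alpha=2$. As $H_1(z)\le2|z|^\alpha$, dominated convergence gives
\begin{equation}\label{eq:Ksmall}
\E\big[H_1(\e^{-\rho s}K_r)\big]=o(\e^{-\lambda s}),\qquad s\to\infty .
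\end{equation}

\emph{Step 4: Individual families are negligible.} Fix $\theta$, and let $w_s(x)=1-\E_x[\exp(\ii\theta\e^{-\rho s}\bar Z)]$. By \eqref{eq:Zbar}, $\|w_s\|_1\le C\e^{-\lambda s}$. We claim that
\begin{equation}\label{eq:wsmall}
\e^{\lambda s}\|w_s\|_2^2\to0 .
\end{equation}
By \eqref{eq:fixed} at an integer time $r$,
\[
1-w_s(x)=\E_x\Big[\exp(\ii\theta\e^{-\rho s}K_r)\prod_{i\le N_r}\big(1-w_{s+r}(x_i(r))\big)\Big].
\]
As $K_r$ is centred, $|w_s(x)|\le C\,\E_x[H_1(\e^{-\rho s}K_r)]+\psi_r[|w_{s+r}|](x)$. By \eqref{eq:Ksmall} and \ref{U1}, we can therefore write $|w_s|\le C\e^{-\lambda s}\varphi+R_s$, where $R_s\ge0$ and $\limsup_s\e^{\lambda s}\|R_s\|_1\le C\varepsilon_r$. Here $C$ does not depend on $r$. Since $|w_s|\le2$,
\[
\e^{\lambda s}\|w_s\|_2^2\le C\mu[\varphi|w_s|]+2\e^{\lambda s}\|R_s\|_1 .
\]
The first term tends to zero by dominated convergence. Letting $r\to\infty$ proves \eqref{eq:wsmall}.

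\emph{Step 5: Identification.} Put $\Psi_s(\theta)=\e^{\lambda s}\mu[w_s]$. By \eqref{eq:wsmall} and Lemma \ref{lem:lln}(a), $X_s[|w_s|^2]\to0$ and $X_s[w_s]-W\Psi_s(\theta)\to0$ in $L^1$. With $\chi$ as in Lemma \ref{lem:prop}, consider
\[
\Pi_s(\theta)=\prod_{i\le N_s}\chi(x_i(s),\e^{-\rho s}\theta)=\exp\big(\ii\theta\e^{-\rho s}X_s[h]\big)\prod_{i\le N_s}\big(1-w_s(x_i(s))\big).
\]
By \eqref{eq:prodexp} below, $\Pi_s(\theta)-\exp(\ii\theta W^h-W\Psi_s(\theta))\to0$ in probability. By \eqref{eq:fixed}, $\Pi_s(\theta)$ is a bounded martingale. Hence $\exp(-W\Psi_s(\theta))$ converges in probability.

By \eqref{eq:Zbar} and the centring of $\bar Z$, the derivatives $\Psi_s'$ are locally bounded, uniformly in $s$. Also $\Psi_s(0)=0$. So $(\Psi_s)$ is relatively compact for locally uniform convergence. Any two limit points $\Psi$ and $\tilde\Psi$ satisfy $\e^{-W\Psi}=\e^{-W\tilde\Psi}$ on the rationals, almost surely. Choosing a realisation with $W>0$ and using continuity, we get $\Psi=\tilde\Psi$. Thus $\Psi_s\to\Psi$.

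The function $\e^{-\Psi}$ is a continuous limit of compound Poisson characteristic functions, so it is the characteristic function of some variable $S$. The identity $\Psi_{s+r}(\theta)=\e^{\lambda r}\Psi_s(\e^{-\rho r}\theta)$ holds for all real $r\ge0$, and gives $\Psi(y\theta)=y^\alpha\Psi(\theta)$ for all $y>0$. So $S$ is strictly $\alpha$-stable or zero. Taking $S$ independent of $X$, we have
\[
\Pi_s(\theta)=\E\big[\exp(\ii\theta W^h-W\Psi(\theta))\,\big|\,\cF_s\big]=\E\big[\exp\big(\ii\theta(W^h+W^{1/\alpha}S)\big)\,\big|\,\cF_s\big].
\]
Conditional convergence now follows from Lemma \ref{lem:prop}.

If $S=0$, then $(F_t/c(t),W^h)$ converges in law to $(W^h,W^h)$, so $F_t/c(t)\to W^h$ in probability. Conversely, a limit $Z'$ in probability is $\cF_\infty$-measurable and satisfies $\e^{\ii\theta Z'}=\exp(\ii\theta W^h-W\Psi(\theta))$. Then $|\e^{-\Psi}|=1$. So $S$ is constant, and hence zero because $\alpha>1$.
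\end{proof}

\subsection{Stable regime}

\begin{proof}[Proof of Theorem \ref{thm:timer}]
Let $f_0=f-\mu[f]$. The law $\mu$ is invariant for the motion, and a timer has law $\mu$ once it has been redrawn. Therefore
\[
g_u(x)=\e^{\beta u}f_0(x-u)\one_{\{x>u\}},\qquad x>0.
\]
By the lack of memory of $\mu$,
\[
\PP(|Y|>y)=(1-\e^{-1})\sum_{u\ge0}\e^{-(1+a)u}\mu\big(|f_0|>y\e^{-\beta u}\big)\asymp y^{-\kappa}.
\]
For $\kappa>2$ the variance of $Y$ is finite. For $\kappa=2$ we have $\E[Y^2\wedge y^2]\asymp\log y$, while $y^2\PP(|Y|>y)$ is bounded. Theorem \ref{thm:mean}(a) settles both cases. Now let $\kappa<2$. Since $N_t-\e^tW$ has variance $\e^t$, we may assume that $f=f_0$.

\emph{Step 1: Clans.} Each redraw founds a clan, which consists of the redrawn particle and its descendants up to their own next redraws. If the drawn value is $\ell$, then the size of the clan at age $u<\ell$ is $B(u)$. Here $B$ is a linear birth and death process with rates $1$ and $\delta$, independent of $\ell$. It is classical that $\e^{-\beta u}B(u)$ converges in $L^2$ to a variable $B_\infty$, which is zero with probability $\delta$ and otherwise exponential with mean $1/\beta$. In particular, $\E[B_\infty^\kappa]=\beta^{1-\kappa}\Gamma(1+\kappa)$.

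The descendants of the initial particle that have not been redrawn disappear at time $x_0$. Number the clans in order of their founding times $s_j$. For $t>x_0$,
\[
X_t[f]=\sum_jB_j(t-s_j)\,f(\ell_j-t+s_j)\,\one_{\{0\le t-s_j<\ell_j\}} .
\]
We apply Lemma \ref{lem:cond} to this sum divided by $\e^{t/\kappa}$. The filtration starts from $x_0$, then reveals the history of the initial family, and then the complete histories of the clans one at a time. Given the earlier clans, $s_j$ is known and $(\ell_j,B_j)$ is a fresh copy of $(\ell,B)$. So the quantity $w$ of that lemma for the $j$th clan is $w_t(t-s_j)$, where
\[
w_t(u)=\e^{-au}\,\E\big[1-\exp\big(\ii\theta\e^{-t/\kappa}B(u)U\big)\big]\one_{\{0\le u\le t\}},
\]
and $U$ has the law of $f$ under $\mu$ and is independent of $B$. As $U$ is centred and bounded,
\begin{equation}\label{eq:wt}
|w_t(u)|\le C\e^{-au}\min\big(1,\e^{2\beta u-2t/\kappa}\big).
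\end{equation}

\emph{Step 2: Counting the clans.} Let $R(s)$ be the number of redraws up to time $s$. Under $\PP$, the redraws along a line of descent form a Poisson process of rate $a+\delta$. So $\E[R(\dd s)]=(a+\delta)\e^s\dd s$. Under $\PP_x$, their number along a line is dominated by one plus a Poisson variable, independently of the tree. So $\sup_x\E_x[R(l)^2]<\infty$ for each $l$.

Given $\cF_s$, the increment $R(s+l)-R(s)$ thus has variance $O(N_s)$ and mean $X_s[q]$, where $q(x)=\E_x[R(l)]$ is bounded. Lemma \ref{lem:lln}(a), applied to $\e^{-s}q$, shows that
\[
\e^{-s}\big(R(s+l)-R(s)\big)\to(a+\delta)(\e^l-1)W\quad\text{in }L^1 .
\]
Since $l$ is arbitrary and $\E[R(s)]\le(a+\delta)\e^s$, it follows that $\e^{-s}R(s)\to(a+\delta)W$ in $L^1$.

Let $\omega_t$ be the image of the measure $\e^{-s}R(\dd s)$ under $s\mapsto v=at/(1+a)-s$. Its mean is at most $(a+\delta)\dd v$. Integration by parts gives $\omega_t(I)\to(a+\delta)W|I|$ in $L^1$ for every bounded interval $I$. Approximating by step functions, we conclude that
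\begin{equation}\label{eq:omega}
\int k_t\,\dd\omega_t\to(a+\delta)W\int k(v)\,\dd v\quad\text{in }L^1,\qquad\text{whenever }k_t\to k\text{ in }L^1(\mathbb R).
\end{equation}

\emph{Step 3: The limit.} Put $k_t(v)=\e^{t-u}w_t(u)$ with $u=t/(1+a)+v$, so that $\sum_jw_t(t-s_j)=\int k_t\,\dd\omega_t$. Since $\beta u-t/\kappa=\beta v$, we have
\[
k_t(v)\to k(v)=\e^{-(1+a)v}\,\E\big[1-\exp\big(\ii\theta\e^{\beta v}B_\infty U\big)\big].
\]
By \eqref{eq:wt}, $|k_t(v)|\le C\e^{-(1+a)v}\min(1,\e^{2\beta v})$. This bound is integrable because $\kappa<2$, so \eqref{eq:omega} applies. Also $\sup_u|w_t(u)|\to0$ by \eqref{eq:wt}, and hence $\sum_j|w_t(t-s_j)|^2\to0$ in $L^1$. Lemma \ref{lem:cond} yields
\[
\E_x\big[\exp(\ii\theta\e^{-t/\kappa}X_t[f])\big]\to\E_x\big[\e^{-W\Psi(\theta)}\big]\quad\text{in $\mu$-measure},\qquad\Psi(\theta)=(a+\delta)\int k(v)\,\dd v .
\]
As $U$ is centred, $\Psi(\theta)=\int(1-\e^{\ii\theta z}+\ii\theta z)\,\Pi(\dd z)$, where
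\[
\Pi(\pm z>y)=(a+\delta)\int\e^{-(1+a)v}\,\PP\big(\e^{\beta v}B_\infty U_\pm>y\big)\,\dd v=\frac{a+\delta}{1+a}\,\E[B_\infty^\kappa]\,\E[U_\pm^\kappa]\,y^{-\kappa}.
\]
This is the stated L\'evy measure. Conditional convergence follows from Lemma \ref{lem:prop}.
\end{proof}

\appendix
\section{Useful results}

We use the following two classical inequalities, due to Esseen \cite{Esseen} and Burkholder \cite{Burk} respectively. In both, $C$ is an absolute constant.

\begin{theorem}\label{thm:esseen}
Let $Z_1,\dots,Z_n$ be independent real variables, and let $Z_i'$ be an independent copy of $Z_i$. For every interval $I$ of length $c>0$,
\[
\PP\Big(\sum_iZ_i\in I\Big)\le C\Big(\sum_i\E\big[\big((Z_i-Z_i')/c\big)^2\wedge1\big]\Big)^{-1/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:burk}
If $(S_j)$ is a martingale with $S_0=0$, then, for $y>0$,
\[
\PP\Big(\sum_j(S_j-S_{j-1})^2>y^2\Big)\le Cy^{-1}\sup_j\E|S_j| .
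\]
\end{theorem}

The next lemma collects the usual descriptions of the domain of attraction of the normal law.

\begin{lemma}\label{lem:rv}
Let $\nu$ be a measure on $\mathbb R$ for which $\sigma^2(y)=\int(z^2\wedge y^2)\nu(\dd z)$ is finite and positive, and let $T(y)=\int(|z|-y)_+\nu(\dd z)$. As $y\to\infty$, the following are equivalent: $\sigma^2$ is slowly varying; $y^2\nu(|z|>y)=o(\sigma^2(y))$; $yT(y)=o(\sigma^2(y))$.
\end{lemma}

\begin{proof}
The first two conditions are equivalent because
\[
3y^2\nu(|z|>2y)\le\sigma^2(2y)-\sigma^2(y)\le3y^2\nu(|z|>y).
\]
They imply $T(y)=o\big(\int_y^\infty s^{-2}\sigma^2(s)\dd s\big)$, which gives the third by Karamata's theorem \cite[Proposition 1.5.10]{BGT}. The converse follows from $y\nu(|z|>2y)\le T(y)$.
\end{proof}

The last result is a form of the principle of conditioning, see \cite{Jak}, with a random limit. We include a proof. It uses the elementary bound
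\begin{equation}\label{eq:prodexp}
\Big|\prod_j(1-w_j)-\exp\Big(-\sum_jw_j\Big)\Big|\le\sum_j|w_j|^2,
\end{equation}
valid for summable complex $w_j$ with $|1-w_j|\le1$.

\begin{lemma}\label{lem:cond}
Let $(\cG_j)_{j\ge0}$ be a filtration. For each $n$, let $(\zeta_{n,j})_{j\ge1}$ be real and adapted, with $S_n=\sum_j\zeta_{n,j}$ almost surely convergent. Fix $\theta$, put $w_{n,j}=1-\E[\e^{\ii\theta\zeta_{n,j}}|\cG_{j-1}]$, and assume that $\sum_j|w_{n,j}|<\infty$ almost surely. Suppose that, in probability, $\zeta_{n,j}\to0$ for each $j$, $\sum_j|w_{n,j}|^2\to0$ and $\sum_jw_{n,j}\to\Lambda$, where $\Lambda$ is finite. Then
\[
\E[\e^{\ii\theta S_n}|\cG_0]\to\E[\e^{-\Lambda}|\cG_0]\quad\text{in }L^1.
\]
\end{lemma}

\begin{proof}
Let $L=\e^{-\Lambda}$ and $L_l=\E[L|\cG_l]$. Then $0<|L|\le1$ and $L_l\to L$ in $L^1$. Fix $l$ and $\eta\in(0,1)$. Replacing $\zeta_{n,1},\dots,\zeta_{n,l}$ by zero affects neither the hypotheses nor the conclusion, so we do this.

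Let $S_{n,J}=\sum_{j\le J}\zeta_{n,j}$ and $P_{n,J}=\prod_{j\le J}(1-w_{n,j})$. By \eqref{eq:prodexp}, $P_{n,\infty}\to L$ in $L^1$. The sequence $P_{n,J}$ is predictable and has non-increasing modulus, so $\varsigma=\sup\{J:|P_{n,J}|\ge\eta\}$ is a stopping time. The martingale $\exp(\ii\theta S_{n,J\wedge\varsigma})/P_{n,J\wedge\varsigma}$ is bounded by $1/\eta$ and equals $1$ at $J=l$. Hence
\[
\big|\E[\e^{\ii\theta S_{n,\varsigma}}|\cG_l]-L_l\big|
=\Big|\E\Big[\frac{\e^{\ii\theta S_{n,\varsigma}}}{P_{n,\varsigma}}(P_{n,\varsigma}-L_l)\,\Big|\,\cG_l\Big]\Big|
\le\frac1\eta\,\E\big[|P_{n,\varsigma}-L_l|\,\big|\,\cG_l\big].
\]
On the event $\{|L_l|>2\eta,\ \varsigma<\infty\}$ we have $|P_{n,\infty}-L_l|\ge\eta$. By Markov's inequality, it follows that
\[
\limsup_n\E\big|\E[\e^{\ii\theta S_n}|\cG_l]-L_l\big|\le2\PP(|L_l|\le2\eta)+C_\eta\,\E|L-L_l| .
\]
Condition on $\cG_0$, and let $l\to\infty$ and then $\eta\to0$.
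\end{proof}

\section{Proof of Proposition \ref{prop:adm}}\label{app:adm}

Recall the kernel $\bar P$ and its invariant law $\pi=\varphi\mu$. Since $E$ is Polish, there are Markov kernels $\hat P_r$ with $\pi(\dd x)\bar P^r(x,\dd y)=\pi(\dd y)\hat P_r(y,\dd x)$. Let $d_r(y)$ be the total variation norm of $\hat P_r(y,\cdot)-\pi$. Computing the distance of this joint law from $\pi\otimes\pi$ in two ways, we get
\[
\pi[d_r]=\int\|\bar P^r(x,\cdot)-\pi\|_{\mathrm{TV}}\,\pi(\dd x)\to0,
\]
by \ref{PF} and dominated convergence. So $d_r\to0$ almost everywhere along a subsequence. For $v\ge0$,
\[
\big\|m^{-r}\psi_r[v]-\mu[v]\varphi\big\|_1=\pi\big[\big|\bar P^r(v/\varphi)-\pi[v/\varphi]\big|\big]\le\mu[v\,d_r].
\]
The left-hand side is non-increasing in $r$, because $m^{-1}\psi_1$ is a contraction of $L^1(\mu)$ which fixes $\varphi$.

Next, the measure $v\mapsto\E[X_r[v];N_r>K]$ is dominated by $m^r\mu$, so it has a density $\rho_{r,K}$ with respect to $\mu$. As $K\to\infty$, this density decreases to zero almost everywhere. For $0\le v\le1$,
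\[
\E\big[(X_r[v]-K)_+\big]\le\mu[v\,\rho_{r,K}].
\]
By Egorov's theorem, there is a set $A$ with $\mu(A)>1-\varepsilon$ on which these countably many convergences are all uniform, and on which $\E_x[W^2]$ is bounded. The last two inequalities show that $A$ is admissible. On a finite set of atoms, the convergences are automatically uniform.

Finally, assume \ref{U}. By \ref{U2} with $K=0$, the operator $\psi_1$ is bounded on $L^2(\mu)$. The martingale $X_k[\psi_{r-k}[g]]$, $0\le k\le r$, has orthogonal increments, and so
\[
\E\big[X_r[g]^2\big]\le\|\psi_r[g]\|_2^2+\eta_0\sum_{k=0}^{r-1}m^k\|\psi_{r-k-1}[g]\|_2^2\le C_r\|g\|_2^2 .
\]
Since $(z-K)_+\le z^2/K$, we may take $\eta_{r,K}=C_r/K$. With $g=\varphi$, the first inequality shows that $\E[W^2]<\infty$. Together with \ref{U1}, this proves that $E$ is admissible. \qed

\end{document}
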